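\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\def\H{\mathcal{H}}
\def\d{\delta}
\def\ol{\overline}
\def\sp#1{\langle #1\rangle}

\title[Uniformity and large systems of linear forms]{Uniformity and large systems of linear forms on $\Z_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Wolf showed that an average over a square-independent system of $r$ linear forms of Cauchy-Schwarz complexity 2 on $\Z_N$ is small if one has sufficient uniformity in the $U^2$ norm. Manners later obtained a polynomial bound for each fixed system, but the uniformity that he requires is doubly exponential in a power of $r$. We show that singly exponential uniformity is enough: to obtain an error of $\eta$, a $U^2$ norm of $\exp(-r^9\eta^{-o(1)}\log 2M)$ suffices, where $M$ bounds the coefficients. The result extends to arbitrary functions of colourings of the other forms, and in that version the exponential dependence on $r$ is necessary. For systems in general position we obtain a polynomial bound whose exponent is polynomial in $r$. We also show that for general systems the exponent must grow at least like $\sqrt r$.
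\end{abstract}

\maketitle

\section{Introduction}

Many counting problems in additive combinatorics lead to averages of the form
\[
\Lambda(f_1,\dots,f_r)=\E_{x\in\Z_N^s}\prod_{i=1}^rf_i(L_i(x)),
\]
where $L_i(x)=\sum_{u=1}^sa_{iu}x_u$ are linear forms. One would like to know when such an average is small as soon as one of the functions has small Fourier coefficients, and how small those coefficients have to be. This paper is about how the answer depends on the number of forms.

Throughout, $N$ is an odd prime, $r\geq2$, the $a_{iu}$ are integers of modulus at most $M$, and $\ell=\log 2M$. A function is \emph{bounded} if its modulus is at most 1. The letter $C$ stands for an absolute constant, not always the same one. The system is \emph{square independent} if $L_1^2,\dots,L_r^2$ are linearly independent. It has \emph{Cauchy-Schwarz complexity} at most $t$, a notion due to Green and Tao \cite{GTlin}, if for every $i$ the forms other than $L_i$ can be split into $t+1$ classes, none of which has $L_i$ in its span. We take both conditions over $\Z_N$. If they hold over $\mathbb Q$, then they hold for all large primes $N$.

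Gowers and Wolf \cite{GW} proved that for a square-independent system of Cauchy-Schwarz complexity at most 2 and for every $\eta>0$ there is $c>0$ such that $|\Lambda(f,\dots,f)|\leq\eta$ whenever $f:\Z_N\to[-1,1]$ and $\|f\|_{U^2}\leq c$. Their $c$ is doubly exponential in a power of $1/\eta$. This was a case of a conjecture from \cite{GWtrue}, whose qualitative form in $\Z_N$ was settled by Green and Tao \cite{GTreg} and Altman \cite{Alt}. The best quantitative result we know of is due to Manners \cite{Man2}, following his treatment of six forms in three variables \cite{Man1}. It applies in every degree, and for square-independent systems it allows
\begin{equation}\label{manners}
\log(1/c)=\exp\bigl(Cr^3(\log r+\log\log 10M)\bigr)\log(1/\eta).
\end{equation}
Manners also showed that some dependence on $M$ is unavoidable.

The bound (\ref{manners}) is polynomial in $\eta$, but even when $\eta=1/10$ it makes $c$ doubly exponential in $r^3$. Our main result removes one of these exponentials.

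\begin{theorem}\label{main}
Let $L_1,\dots,L_r$ be a square-independent system of Cauchy-Schwarz complexity at most $2$, let $0<\eta\leq1/10$ and let $f_1,\dots,f_r:\Z_N\to[-1,1]$. If $\|f_1\|_{U^2}\leq c$, where
\[
\log(1/c)=r^9\,\ell\,\exp\Bigl(C\sqrt{\log(1/\eta)\log\log(1/\eta)}\Bigr),
\]
then $|\Lambda(f_1,\dots,f_r)|\leq\eta$.
\end{theorem}

We shall prove more, in two respects. First, any Cauchy-Schwarz complexity $t\geq2$ is allowed, and for fixed $t$ the value of $\log(1/c)$ remains polynomial in $r$. The cost of $t$ is measured by
\begin{equation}\label{gamma}
\Gamma=2\Gamma_0\,(2^{t+3}r\Gamma_0)^{t-2},\qquad\text{where }\Gamma_0=Cr^2\ell,
\end{equation}
so that $\Gamma=O(r^2\ell)$ when $t=2$. Secondly, the product of the last $r-1$ functions can be replaced by an arbitrary function of their ``colours''. A \emph{random colouring} with $q$ colours is a family of non-negative functions $p_1,\dots,p_q$ on $\Z_N$ with sum 1. It gives $y$ a colour $\kappa(y)$ that equals $\kappa$ with probability $p_\kappa(y)$. Different random colourings are independent.

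\begin{theorem}\label{colour}
Let $L_1,\dots,L_r$ be a square-independent system of Cauchy-Schwarz complexity at most $t$, where $t\geq2$. Let $J$ and $q$ be positive integers and let $0<\eta<1$. Let $f$ be a bounded function such that
\[
\|f\|_{U^2}\leq\exp\bigl(-C\,\Gamma q^4r^7J^J\eta^{-4/J}\log(2/\eta)\bigr).
\]
Then for all random colourings $\kappa_2,\dots,\kappa_r$ with $q$ colours and every bounded function $\Theta$,
\[
\bigl|\E\, f(L_1(x))\,\Theta\bigl(\kappa_2(L_2(x)),\dots,\kappa_r(L_r(x))\bigr)\bigr|\leq\eta .
\]
\end{theorem}

For sets, this controls the entire pattern of membership.

\begin{corollary}\label{tv}
Let the system be as in Theorem \ref{main}, let $0<\eta<1$, and let $A\subset\Z_N$ have density $\alpha$. If $\|1_A-\alpha\|_{U^2}\leq\exp(-Cr^{10}\ell/\eta)$, then the distribution of $(1_A(L_i(x)))_{i\leq r}$ is within $\eta$ in total variation of that of $r$ independent Bernoulli variables of mean $\alpha$.
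\end{corollary}

The statement one would most like to have is that, for the systems in Theorem \ref{main}, one can take $\log(1/c)=r^{C}\ell\log(2/\eta)$. We do not prove this in general: Theorem \ref{main} has $\eta^{-o(1)}$ in place of $\log(2/\eta)$, so for a fixed system and very small $\eta$ it is weaker than (\ref{manners}). We do prove it for systems in general position.

\begin{theorem}\label{poly}
Let the system be as in Theorem \ref{colour}, and suppose that $L_2,\dots,L_r$ can be split into $k$ linearly independent sets. Then all bounded functions satisfy
\[
|\Lambda(f_1,\dots,f_r)|\leq2\|f_1\|_{U^2}^{1/E},\qquad\text{where }E=r^{k+1}\Gamma .
\]
In particular, suppose that $t=2$, that the forms span a space of dimension $d$, and that any $d$ of them are independent. Then one can take $E=Cr^6\ell$.
\end{theorem}

Finally, the number of forms really does matter, even when the coefficients are tiny.

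\begin{theorem}\label{lower}
For every $n\geq2$ there is a system of $r=2n+1$ forms in $s\leq24\sqrt n$ variables, with $M=2$, that is square independent and has Cauchy-Schwarz complexity at most $2$ modulo every odd prime, and that has the following property. For every prime $N\geq4^n$ there is a bounded function $f$ with $\|f\|_{U^2}\leq2^{1-n/4}$ such that
\begin{enumerate}
\item[(i)] $\Lambda(f,g_2,\dots,g_r)\geq10^{-s}$ for some bounded $g_2,\dots,g_r$;
\item[(ii)] the average in Theorem \ref{colour} has modulus greater than $1/4$ for some bounded $\Theta$ and some colourings with $q\leq Cr^4$ colours.
\end{enumerate}
\end{theorem}

By (i), an exponent $E$ that is valid for all the systems in Theorem \ref{main} must be at least a constant multiple of $\sqrt r$. By (ii) and Theorem \ref{colour}, when $t=M=2$, $\eta=1/4$ and $q=Cr^4$, the uniformity needed in Theorem \ref{colour} is $\exp(-r^{\Theta(1)})$. Thus the singly exponential dependence in that theorem is correct, apart from the power of $r$.

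Let us indicate where the difficulty lies. It is standard to replace one function in an average by a more structured dual function, as in the work of Peluse \cite{Pel} and Manners \cite{Man2}. This squares the lower bound for the average, so doing it to every function turns $\eta$ into $\eta^{2^{r-1}}$. The successive decompositions in \cite{GW} compound in a similar way. We need to treat all the functions with losses that merely add up.

In \S\ref{basic} we define classes of bounded structured functions by means of Hilbert spaces. In \S\ref{order2} and \S\ref{lowering} we prove the desired polynomial bound when all but one of the functions belong to these classes. In \S\ref{indep} we show that a linearly independent family of forms can be made structured in one go, which gives Theorem \ref{poly}. In \S\ref{proof} we deal with all but a few of the forms by polynomial approximation, after conditioning on a few rare events in order to keep the degree low. The examples are in \S\ref{examples}.

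Our classes are related to Tao's uniformly almost periodic functions \cite{Tao} and to the algebras of Host and Kra \cite{HK}. Kernels whose diagonals have lower order appear in the work of Szegedy \cite{Sze} and of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}. The use of polynomials in dual functions goes back to Green and Tao \cite{GTprimes} and Gowers \cite{Gow10}. No inverse theorem for the $U^3$ norm is needed.

\section{Structured functions and their basic properties}\label{basic}

We write $e(\theta)=e^{2\pi i\theta}$, $\omega=e(1/N)$, $\hat f(\xi)=\E_yf(y)\omega^{-\xi y}$ and $\Delta_hf(y)=f(y+h)\ol{f(y)}$. Recall that
\[
\|f\|_{U^2}^4=\sum_\xi|\hat f(\xi)|^4\qquad\text{and}\qquad\|f\|_{U^j}^{2^j}=\E_h\|\Delta_hf\|_{U^{j-1}}^{2^{j-1}}.
\]
Hilbert spaces are finite-dimensional, and inner products are linear in the first variable.

From now until the end of \S\ref{proof} we fix a system as in Theorem \ref{colour}. We may assume that $s\leq r$. Indeed, choose a maximal set of variables whose columns of coefficients are independent mod $N$, and set the others to zero. This changes neither the hypotheses nor the joint distribution of the forms.

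For a map $Q$ from $\Z_N$ to a Hilbert space, let $Q_h(y)=\sp{Q(y+h),Q(y)}$. If $Q$ is scalar valued, then this is $\Delta_hQ$.

\begin{definition}
Let $\B_0$ be the set of bounded constant functions on $\Z_N$. For $j\geq1$, let $\B_j$ be the set of functions of the form $g(y)=\sp{Q(y),v}$, where $Q$ is a map to a Hilbert space, $\|v\|\leq1$, and $Q_h\in\B_{j-1}$ for every $h$. We call these functions \emph{structured of order} $j$.
\end{definition}

For example, polynomial phases of degree $j$ belong to $\B_j$.

\begin{lemma}\label{closure}
The set $\B_j$ consists of bounded functions and contains $\B_0$. It is convex, and it is closed under products, complex conjugation and substitutions $y\mapsto ay+b$. Moreover, $\B_j\subset\B_{j+1}$, and $\sum_\xi|\hat g(\xi)|\leq1$ for every $g\in\B_1$.
\end{lemma}

\begin{proof}
The first two sentences are proved by induction on $j$. Boundedness holds because $\|Q(y)\|^2=Q_0(y)\leq1$, and constants arise from $Q=1$. For a convex combination with weights $\lambda_a$, take $Q=\bigoplus_a\sqrt{\lambda_a}Q^a$ and $v=\bigoplus_a\sqrt{\lambda_a}v_a$. For a product take tensor products, and for a conjugate take the conjugate Hilbert space. If $Q'(y)=Q(ay+b)$, then $Q'_h(y)=Q_{ah}(ay+b)$, which deals with substitutions.

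Taking $Q=g$ now shows that $\B_j\subset\B_{j+1}$. Finally, if every $Q_h$ is constant, then the vectors $\hat Q(\xi)$ are orthogonal. Hence $\sum_\xi|\sp{\hat Q(\xi),v}|\leq(\sum_\xi\|\hat Q(\xi)\|^2)^{1/2}\|v\|\leq1$.
\end{proof}

The next lemma is our source of structured functions.

\begin{lemma}\label{cylinder}
Let $A_0,\dots,A_j$ be functions of $z=(z_0,\dots,z_j)\in\Z_N^{j+1}$ such that $A_a$ does not depend on $z_a$. Suppose that $\|A_0\|_2\leq1$ and that $A_1,\dots,A_j$ are bounded. Then the function
\[
y\mapsto\E_{z_0+\dots+z_j=y}A_0(z)\cdots A_j(z)
\]
belongs to $\B_j$.
\end{lemma}

\begin{proof}
This is trivial when $j=0$. For $j\geq1$ we work in $L_2(\Z_N^j)$, with variables $z_1,\dots,z_j$. Let $v=\ol{A_0}$, and let $Q(y)$ be the function $\prod_{a\geq1}A_a(y-z_1-\dots-z_j,z_1,\dots,z_j)$. The function in question is $\sp{Q(y),v}$, and
\[
Q_h(y)=\E_{z_0}\E_{z_1+\dots+z_j=y-z_0}\prod_{a\geq1}A_a(z_0+h,z_1,\dots,z_j)\ol{A_a(z_0,z_1,\dots,z_j)}.
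\]
By induction this is an average of translates of elements of $\B_{j-1}$.
\end{proof}

Given functions $g_l$ for $l\neq i$, their \emph{dual function} is
\[
D_i(y)=\E\Bigl(\prod_{l\neq i}g_l(L_l(x))\Bigm|L_i(x)=y\Bigr).
\]
Thus $\Lambda(g_1,\dots,g_r)=\E_yg_i(y)D_i(y)$.

\begin{lemma}\label{dual}
\begin{enumerate}
\item[(i)] If every $g_l$ is bounded, then $D_i\in\B_t$.
\item[(ii)] Let $I$ contain $i$ and index a linearly independent set of forms. If $\|g_l\|_2\leq1$ for $l\in I\setminus\{i\}$ and $g_l$ is bounded for $l\notin I$, then $D_i\in\B_{t+1}$.
\item[(iii)] If every $g_l$ belongs to $\B_j$, then $D_i\in\B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are vectors $w_0,\dots,w_t$ with $L_i(w_a)=1$ such that every other form vanishes on at least one of them. Assign each $l\neq i$ to an index $a$ with $L_l(w_a)=0$. Write $x=x'+\sum_az_aw_a$, where $x'$ is uniform in $\ker L_i$, and let $A_a$ be the product of the $g_l(L_l(x))$ assigned to $a$. Part (i) follows on applying Lemma \ref{cylinder} for each $x'$ and averaging.

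For (ii), add a further vector on which $L_i$ is 1 and the other forms in $I$ vanish. Make it the zeroth vector, and assign to it precisely the indices in $I\setminus\{i\}$. For each $x'$ we obtain an element of $\|A_0\|_2\B_{t+1}$. By linear independence, $\E_{x'}\|A_0\|_2^2=\prod_{l\in I\setminus\{i\}}\|g_l\|_2^2\leq1$, so the average lies in $\B_{t+1}$.

For (iii), write $x=x'+yw_0$ and use Lemma \ref{closure}.
\end{proof}

Part (i) did not use square independence, so we may apply it to the forms $y+\epsilon\cdot h$ with $\epsilon\in\{0,1\}^j$. The $j$ vectors with $y=1$ and $h=-e_a$ serve as the $w_a$ for the form $y$. It follows that
\begin{equation}\label{cube}
\text{for every bounded $u$ there is $\phi\in\B_{j-1}$ such that }\sp{u,\phi}=\|u\|_{U^j}^{2^j}.
\end{equation}

The point of the Hilbert spaces is that a single application of the Cauchy-Schwarz inequality lowers the order of all the functions at once.

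\begin{lemma}\label{cs}
Suppose that $g_i=\sp{Q^i,v_i}$ and $\|v_i\|\leq1$ for each $i$. Then
\[
|\Lambda(g_1,\dots,g_r)|^2\leq\E_{h\in\Z_N^s}\Lambda\bigl(Q^1_{L_1(h)},\dots,Q^r_{L_r(h)}\bigr).
\]
\end{lemma}

\begin{proof}
The average $\Lambda(g_1,\dots,g_r)$ is the inner product of $\E_x\bigotimes_iQ^i(L_i(x))$ with $\bigotimes_iv_i$. The right-hand side is the square of the norm of the first of these vectors.
\end{proof}

An arbitrary function $f$ can be included in this lemma by taking $Q=f$ and $v=1$.

\section{Computing with structured functions of order 2}\label{order2}

In this section we use square independence to prove the following estimate. It determines the constant in the definition of $\Gamma_0$.

\begin{proposition}\label{two}
If $f$ is bounded and $g_2,\dots,g_r\in\B_2$, then
\[
|\Lambda(f,g_2,\dots,g_r)|\leq2r\|f\|_{U^2}^{1/\Gamma_0}.
\]
\end{proposition}

We need three standard results, all of which can be found in \cite{TV}.
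\begin{itemize}
\item The Balog-Szemer\'edi-Gowers theorem. If a set of size at most $N$ in an Abelian group has at least $\gamma N^3$ additive quadruples, then it has a subset $A$ with $|A|\geq(\gamma/2)^CN$ and $|A-A|\leq(2/\gamma)^C|A|$.
\item The Pl\"unnecke-Ruzsa inequality. If $|A-A|\leq K|A|$, then $|mA-nA|\leq K^{m+n}|A|$.
\item Ruzsa's covering lemma. A set $S$ can be covered by at most $|S+A|/|A|$ translates of $A-A$.
\end{itemize}
The first lemma is a vector-valued version of an argument of Gowers \cite{Gow01}.

\begin{lemma}\label{quadruples}
Let $Q$ map $\Z_N$ to the unit ball of a Hilbert space, and let $Y\subset\Z_N$ have density $\gamma$. Let $\xi:Y\to\Z_N$ satisfy $|\widehat{Q_y}(\xi(y))|\geq\tau$ for every $y\in Y$. Then the graph of $\xi$ has at least $(\gamma\tau^2)^4N^3$ additive quadruples.
\end{lemma}

\begin{proof}
Let $b_k(y)=1_Y(y)\omega^{-k\xi(y)}$ and $R^k(x)=Q(x+k)\otimes\ol{Q(x)}$. Expanding the square and using Parseval's identity, we find that
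\begin{align*}
\gamma\tau^2\leq\E_y1_Y(y)|\widehat{Q_y}(\xi(y))|^2&=\E_k\E_{x,y}b_k(y)\sp{R^k(x+y),R^k(x)}\\
&=\E_k\sum_\zeta\|\widehat{R^k}(\zeta)\|^2\,\widehat{b_k}(-\zeta).
\end{align*}
This is at most $\E_k\|b_k\|_{U^2}\leq(\E_k\|b_k\|_{U^2}^4)^{1/4}$. The number of additive quadruples is $N^3\,\E_k\|b_k\|_{U^2}^4$.
\end{proof}

The second lemma uses Bukh's method for sums of dilates \cite{Bukh}. We write $a\cdot B$ for $\{ab:b\in B\}$.

\begin{lemma}\label{dilates}
Let $A\subset\Z_N^2$ be the graph of a function on a non-empty set. Let $B=A-A$, and suppose that $|B|\leq K|A|$, where $K\geq2$. If $a$ is an integer with $|a|\leq M$, then $a\cdot B-B$ has at most $K^{C\ell}$ points with first coordinate $0$.
\end{lemma}

\begin{proof}
Since $|3B+A|\leq K^7|A|$, there is a set $X$ with $|X|\leq K^7$ and $3B\subset X+B$. As $B=-B$, we may assume that $a\geq0$. If $a'\cdot B\subset X'+B$ and $a$ is $2a'$ or $2a'+1$, then
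\[
a\cdot B\subset2\cdot X'+3B\subset(2\cdot X'+X)+B.
\]
By induction on the number of binary digits of $a$, the set $a\cdot B$ is covered by $K^{C\ell}$ translates of $B$, and hence so is $a\cdot B-B$. Finally, if $V\subset B$ lies in a vertical line, then $|A||V|=|A+V|\leq K^3|A|$, because $A$ is a graph.
\end{proof}

The idea behind Proposition \ref{two} is as follows. After one application of Lemma \ref{cs}, the functions have absolutely summable Fourier coefficients, whose moduli we may treat as probabilities. This allows us to select frequencies $\xi_i(y)$ that often satisfy the linear relations of the system. Each $\xi_i$ is approximately linear, and square independence then forces $\xi_1$ to be constant on a large set.

\begin{proof}[Proof of Proposition \ref{two}]
Let $\d=|\Lambda(f,g_2,\dots,g_r)|>0$ and let $\tau=\d^4/2r$. Let $Q^1=f$, and for $i\geq2$ let $Q^i$ be the map associated with $g_i$. Set
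\[
p_1(y,\xi)=|\widehat{Q^1_y}(\xi)|^2\qquad\text{and}\qquad p_i(y,\xi)=|\widehat{Q^i_y}(\xi)|\quad(i\geq2).
\]
Then $\sum_\xi p_i(y,\xi)\leq1$ for all $i$ and $y$, by Parseval's identity and Lemma \ref{closure}.

Let $Z=\{\xi\in\Z_N^r:\sum_i\xi_iL_i=0\}$. Each coordinate of an element of $Z$ is determined by the others. Lemma \ref{cs} and Fourier expansion give
\[
\d^2\leq\E_h\sum_{\xi\in Z}p_1(L_1(h),\xi_1)^{1/2}\prod_{i\geq2}p_i(L_i(h),\xi_i).
\]
The weights $\prod_{i\geq2}p_i$ have total mass at most 1, so the Cauchy-Schwarz inequality gives
\[
\E_h\sum_{\xi\in Z}\prod_{i=1}^rp_i(L_i(h),\xi_i)\geq\d^4=2r\tau.
\]
For each $i$, the terms with $p_i<\tau$ contribute at most $\tau$. Now choose all the values $\xi_i(y)$ independently at random, with $\xi_i(y)$ equal to $\xi$ with probability at least $p_i(y,\xi)$. By averaging, there are functions $\xi_1,\dots,\xi_r$ and a set $W\subset\Z_N^s$ of density at least $r\tau$ such that every $x\in W$ satisfies
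\begin{equation}\label{relation}
\sum_ia_{iv}\,\xi_i(L_i(x))=0\ \text{ for all }v,\qquad p_i\bigl(L_i(x),\xi_i(L_i(x))\bigr)\geq\tau\ \text{ for all }i.
\end{equation}

Next we make all the $\xi_i$ approximately linear at the same time. Let $K=\tau^{-C}$. By Lemma \ref{quadruples} and the Balog-Szemer\'edi-Gowers theorem, any subset of $L_i(W)$ of density at least $\tau/2$ contains a set of density at least $1/K$ on which the graph $A$ of $\xi_i$ satisfies $|A-A|\leq K|A|$. Removing such sets one at a time, we partition $L_i(W)$ into at most $K$ of them and a remainder of density less than $\tau/2$. The remainders account for at most half of $W$. Therefore, we can choose one of the sets $Y_i$ for each $i$ in such a way that
\[
W'=\{x\in W:L_i(x)\in Y_i\text{ for all }i\}
\]
has density at least $K^{-r-1}$. Let $A_i$ be the graph of $\xi_i$ on $Y_i$, and let $B_i=A_i-A_i$.

For each $u\leq s$, some line parallel to the basis vector $e_u$ meets $W'$ in at least $K^{-r-1}N$ points. So there is a set $T_u\subset\Z_N$ of density at least $K^{-r-1}$ such that $(T_u-T_u)e_u\subset W'-W'$. By intersecting random translates of all the $T_u$ and all the $Y_i$, and then taking the difference set, we obtain a set $T$ of density at least $K^{-s(r+1)-r}$ that is contained in every $T_u-T_u$ and every $Y_i-Y_i$.

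Let $h\in T$. For each $i$, choose $\theta_i$ with $(h,\theta_i)\in B_i$. For each $u$, write $he_u=x-x'$ with $x,x'\in W'$, and set $\zeta_{iu}=\xi_i(L_i(x))-\xi_i(L_i(x'))$. Then $(a_{iu}h,\zeta_{iu})\in B_i$, so the number $z_{iu}=a_{iu}\theta_i-\zeta_{iu}$ satisfies
\[
(0,z_{iu})\in a_{iu}\cdot B_i-B_i.
\]
By Lemma \ref{dilates}, the array $(z_{iu})$ takes at most $K^{Crs\ell}$ values as $h$ varies. But (\ref{relation}) gives $\sum_ia_{iv}\zeta_{iu}=0$, and hence
\[
\sum_ia_{iu}a_{iv}\theta_i=\sum_ia_{iv}z_{iu}\qquad\text{for all $u$ and $v$}.
\]
Square independence says that the matrices $(a_{iu}a_{iv})_{u,v}$ are linearly independent. So the array determines $\theta_1$. It follows that $B_1$ contains a set $T'\times\{\theta\}$, where $T'$ has density at least $K^{-Cr^2\ell}$.

If $\xi_1$ takes $m$ values on $Y_1$, then $m|T'|\leq|A_1+B_1|\leq K^3N$. Thus $\xi_1$ is equal to a constant $\xi$ on a subset of $Y_1$ of density at least $K^{-Cr^2\ell}$. By (\ref{relation}),
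\[
\tau K^{-Cr^2\ell}\leq\E_y|\widehat{\Delta_yf}(\xi)|^2=\sum_\zeta|\hat f(\zeta+\xi)|^2|\hat f(\zeta)|^2\leq\|f\|_{U^2}^4.
\]
Hence $\|f\|_{U^2}\geq(\d/2r)^{\Gamma_0}$, provided that the constant in $\Gamma_0$ is large enough.
\end{proof}

The hypotheses on the system are symmetric, so the unstructured function may occupy any position.

\begin{corollary}\label{top}
Let $j\geq2$, let $g_i$ be bounded, and let $g_l\in\B_j$ for all $l\neq i$. Then $|\Lambda(g_1,\dots,g_r)|\leq2r\|g_i\|_{U^j}^{1/\Gamma_0}$.
\end{corollary}

\begin{proof}
The case $j=2$ is Proposition \ref{two}. For $j>2$, Lemma \ref{cs}, induction and H\"older's inequality give
\[
|\Lambda(g_1,\dots,g_r)|^2\leq2r\,\E_h\|\Delta_hg_i\|_{U^{j-1}}^{1/\Gamma_0}\leq2r\|g_i\|_{U^j}^{2/\Gamma_0}.\qedhere
\]
\end{proof}

\section{A decomposition theorem for structured functions}\label{lowering}

When a bounded function is split into a structured part and a uniform part with polynomial bounds, the structured part usually has a large $L_\infty$ norm. This is why one normally has to decompose the functions one after another, with increasing accuracy. For functions in $\B_j$ we can avoid the problem by carrying out the decomposition in the Hilbert space.

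\begin{lemma}\label{decomp}
Let $j\geq2$ and let $g\in\B_j$.
\begin{enumerate}
\item[(i)] If $\phi\in\B_{j-1}$ and $|\sp{g,\phi}|\geq\d>0$, then there is $g'\in\B_j\cap\d^{-1}\B_{j-1}$ with $\sp{g',\phi}\geq\d$.
\item[(ii)] If $0<\tau<1$, then $g=g'+u$, where $u\in\B_j$, $\|u\|_{U^j}\leq\tau$ and $g'\in2\B_j\cap\tau^{-2^j}\B_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q:\Z_N\to\H$ be the map associated with $g$. For $v\in\H$ and $\phi\in\B_{j-1}$, set $Tv(y)=\sp{Q(y),v}$ and $S\phi=\E_y\ol{\phi(y)}Q(y)$. Then $\sp{Tv,\phi}=\sp{S\phi,v}$ and $\|S\phi\|\leq1$. Also, $Tv\in\B_j$ whenever $\|v\|\leq1$. The key observation is that
\[
TS\phi(y)=\E_h\ol{Q_h(y)}\,\phi(y+h),
\]
so $TS\phi\in\B_{j-1}$ by Lemma \ref{closure}.

Let $g=Tv_0$, with $\|v_0\|\leq1$. In (i) we have $\|S\phi\|\geq\d$, and we take $g'=TS\phi/\|S\phi\|$. Then $\sp{g',\phi}=\|S\phi\|$.

For (ii), let $\sigma=\tau^{2^j}$. If $\|Tv_n\|_{U^j}>\tau$, then (\ref{cube}) gives $\phi_n\in\B_{j-1}$ with $\sp{S\phi_n,v_n}>\sigma$. Setting $v_{n+1}=v_n-\sigma S\phi_n$, we have $\|v_{n+1}\|^2\leq\|v_n\|^2-\sigma^2$. So the process stops at some $n\leq\sigma^{-2}$. Let $u=Tv_n$. Then $g'=g-u$ lies in $2\B_j$, and it equals $\sigma\sum_{m<n}TS\phi_m$, which lies in $\sigma^{-1}\B_{j-1}$.
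\end{proof}

\begin{proposition}\label{structured}
Let $f$ be bounded, let $g_2,\dots,g_r\in\B_t$, and let $0<\d\leq2^{-r}$. If $|\Lambda(f,g_2,\dots,g_r)|\geq\d$, then $\|f\|_{U^2}\geq\d^\Gamma$.
\end{proposition}

\begin{proof}
We claim that if the hypothesis holds with $g_i\in\B_j$, for some $j\geq3$, then it holds for some functions in $\B_{j-1}$ with $\d$ replaced by $\d^{2^{j+3}r\Gamma_0}$.

First, suppose that $h_2,\dots,h_r\in\B_j$, and let $D_1$ be their dual function. It belongs to $\B_j$ by Lemma \ref{dual}(iii). By Corollary \ref{top}, for every $i\geq2$ we have
\begin{equation}\label{slot}
|\Lambda(f,h_2,\dots,h_r)|^2\leq\|D_1\|_2^2=\Lambda(\ol{D_1},h_2,\dots,h_r)\leq2r\|h_i\|_{U^j}^{1/\Gamma_0}.
\end{equation}
Now apply Lemma \ref{decomp}(ii) to every $g_i$, with the same parameter $\tau=\d^{8\Gamma_0}$. By telescoping and (\ref{slot}), replacing all the $g_i$ by the $g_i'$ changes the average by at most
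\[
(r-1)2^{r-2}(2r)^{1/2}\d^4\leq\d/2.
\]
Multiplying each $g_i'$ by $\tau^{2^j}$, we obtain functions in $\B_{j-1}$ for which the average has modulus at least $(\d/2)\tau^{2^j(r-1)}\geq\tau^{2^jr}$. This proves the claim.

After $t-2$ applications of the claim we have functions in $\B_2$ and a lower bound of $\d'=\d^{\Gamma/2\Gamma_0}$. Since $\d'\leq2^{-r}\leq1/2r$, Proposition \ref{two} gives $\|f\|_{U^2}\geq(\d'/2r)^{\Gamma_0}\geq\d^\Gamma$.
\end{proof}

\section{Linearly independent families of forms}\label{indep}

For functions attached to linearly independent forms, an $L_2$ bound is as good as an $L_\infty$ bound. We can therefore replace all of them by normalized dual functions before paying for any of the normalizations.

\begin{proposition}\label{families}
Let $I_1,\dots,I_k$ be disjoint subsets of $\{2,\dots,r\}$, each of which indexes a linearly independent set of forms. Let $f,g_2,\dots,g_r$ be bounded, with $g_i\in\B_t$ whenever $i\notin\bigcup_aI_a$. If $|\Lambda(f,g_2,\dots,g_r)|\geq\d$, where $0<\d\leq1/2$, then
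\[
\|f\|_{U^2}\geq\d^{\,r\Gamma\prod_a(|I_a|+1)}.
\]
\end{proposition}

\begin{proof}
For each $i\in I_1$ in turn, let $D_i$ be the dual function of the other current functions, and replace $g_i$ by $\ol{D_i}/\|D_i\|_2$. Since $\|g_i\|_2\leq1$, we have $\|D_i\|_2\geq\d$, and the new average is $\|D_i\|_2$. Thus the lower bound $\d$ is preserved, and so are the hypotheses of Lemma \ref{dual}(ii). By that lemma, the new $g_i$ lies in $\d^{-1}\B_{t+1}$.

When $I_1$ is exhausted, multiply each of the new functions by $\d$. They are now in $\B_{t+1}$, and in particular are bounded, and the average has modulus at least $\d^{|I_1|+1}$. Repeating this for $I_2,\dots,I_k$, we arrive at functions $g_2,\dots,g_r\in\B_{t+1}$ and a lower bound of $\d_1=\d^{\prod_a(|I_a|+1)}$.

Now take each $i\geq2$ in turn. The current dual function $D_i$ lies in $\B_t$, by Lemma \ref{dual}(i). Lemma \ref{decomp}(i), with $\phi=\ol{D_i}$, lets us replace $g_i$ by a bounded function in $\d_1^{-1}\B_t$ while keeping the lower bound $\d_1$. At the end, multiply all these functions by $\d_1$. We obtain functions in $\B_t$ and a lower bound of $\d_1^r\leq2^{-r}$, so Proposition \ref{structured} completes the proof.
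\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Apply Proposition \ref{families} with $\d=|\Lambda(f_1,\dots,f_r)|/2$, noting that $|I_a|+1\leq r$. For the last assertion, split $L_2,\dots,L_r$ into three classes that do not span $L_1$. Each class has fewer than $d$ members and is therefore independent, so we can take $k=3$.
\end{proof}

We shall also need the following simple consequence of square independence.

\begin{lemma}\label{split}
A square-independent set of forms that lies in a space of dimension $d$ can be split into at most $d$ linearly independent sets.
\end{lemma}

\begin{proof}
The set has at most $d(d+1)/2$ members, and we show by induction on $d$ that this bound alone suffices. If there are more than $d(d-1)/2$ forms, then their span has dimension at least $d$. Removing $d$ independent forms leaves at most $d(d-1)/2$.
\end{proof}

\section{Proof of the main result}\label{proof}

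Before giving the details, let us describe the argument. If all the colourings but the $i$th are fixed, then the best colour for a point $y$ is the one that maximizes a certain structured function $\psi_\kappa(y)$. Instead of making the best choice, we can estimate the numbers $\psi_\kappa(y)$ by tossing biased coins, and choose the colour that appears to be best. The resulting random colouring is a polynomial in the $\psi_\kappa$, so it is structured. It is also bounded, so the next step is no harder than this one, and the losses add up.

This already gives a bound for $\log(1/c)$ that is polynomial in $r$ and $1/\eta$. We could use far fewer coins if we knew that the $\psi_\kappa$ were almost never much larger than the average we started with. If that is false, then we can increase the average by conditioning on a rare event that depends on $L_i(x)$. Since the average cannot exceed 1, this can happen only a few times. The price is that we lose control of the forms in the span of those we have conditioned on. There are few of them, however, and Proposition \ref{families} can deal with them.

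\begin{proof}[Proof of Theorem \ref{colour}]
Suppose that the average has modulus greater than $\eta$. After multiplying $\Theta$ by a constant of modulus 1, we may assume that it is real and positive. Set
\[
\rho=\eta^{1/J},\qquad k=\lceil16qr^2\rho^{-2}\rceil,\qquad\beta=(\eta/2)^{qkr}.
\]
By a \emph{weight of order} $j$ we mean a function
\[
w(x)=\prod_{l\in I}\frac{N}{|S_l|}1_{S_l}(L_l(x)),
\]
where $I\subset\{2,\dots,r\}$ indexes at most $j$ linearly independent forms and each $S_l$ has density at least $\beta$. Such a function has mean 1. For a weight $w$ and a family $p=(p_{i,\kappa})$ of functions on $\Z_N$, let
\[
\Phi(w,p)=\Re\sum_{\kappa_2,\dots,\kappa_r}\Theta(\kappa_2,\dots,\kappa_r)\,\E_xw(x)f(L_1(x))\prod_{i=2}^rp_{i,\kappa_i}(L_i(x)).
\]
Let $V_j$ be the maximum of $|\Phi(w,p)|$ over all weights of order $j$ and all families of random colourings. Then $V_0>\rho^J$ and $V_J\leq1$. So there is $j<J$ such that, with $\lambda=\rho^{J-j-1}$,
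\[
V_j>\rho\lambda\geq\eta\qquad\text{and}\qquad V_{j+1}\leq\lambda.
\]
Fix a weight $w$ of order $j$, with index set $I$, and random colourings $p$, such that $\Phi(w,p)>\rho\lambda$. (If necessary, replace $\Theta$ by $-\Theta$.) Call an index $i\geq2$ \emph{free} if $L_i$ is not in the span of the forms indexed by $I$. In that case
\begin{equation}\label{free}
\E(w(x)\mid L_i(x)=y)=1\qquad\text{for every }y.
\end{equation}

We shall modify the colourings at the free indices one at a time. Let $i$ be free, and write
\[
\Phi(w,p)=\E_y\sum_\kappa p_{i,\kappa}(y)\psi_\kappa(y).
\]
Here $\psi_\kappa(y)$ is the real part of the conditional expectation, given $L_i(x)=y$, of the remaining factors in $\Phi$, summed over the colours at the other indices. By (\ref{free}), $|\psi_\kappa|\leq1$. By Lemmas \ref{closure} and \ref{dual}(i),
\[
\psi_\kappa\in R\B_t,\qquad\text{where }R=q^r\beta^{-J}.
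\]

Let $X$ be the set of $y$ such that $\psi_\kappa(y)>\lambda$ for some $\kappa$. We claim that $X$ has density less than $\beta$. Otherwise, $w(x)\cdot N|X|^{-1}1_X(L_i(x))$ would be a weight of order $j+1$, and by giving each $y\in X$ a colour $\kappa$ with $\psi_\kappa(y)>\lambda$ we would obtain $V_{j+1}>\lambda$. The same argument applies to $-\psi_\kappa$. Hence there is a set $X_i$ of density less than $2\beta$ outside which $|\psi_\kappa|\leq\lambda$ for every $\kappa$.

On $X_i$ we leave the $i$th colouring as it is. For $y\notin X_i$ we redefine it as follows. For each $\kappa$, take $k$ independent random signs of mean $\psi_\kappa(y)/\lambda$. Give $y$ the colour whose signs have the largest sum, resolving ties in favour of the earliest colour. Each of the $q$ empirical means has variance at most $1/k$, so the expected value of the largest error is at most $\sqrt{q/k}$. Therefore, the expected value of $\psi_\kappa(y)$ at the chosen colour is within $2\lambda\sqrt{q/k}\leq\rho\lambda/2r$ of $\max_\kappa\psi_\kappa(y)$. It follows that $\Phi(w,p)$ decreases by at most $\rho\lambda/2r$.

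Outside $X_i$, the new $p_{i,\kappa}$ agrees with the function
\[
\tilde p_{i,\kappa}(y)=\sum_\epsilon\prod_{\kappa'=1}^q\prod_{m=1}^k\frac{1+\epsilon_{\kappa'm}\psi_{\kappa'}(y)/\lambda}{2},
\]
where the sum is over the arrays of signs $\epsilon$ that lead to the colour $\kappa$. Since $\lambda\geq\eta$, we have
\begin{equation}\label{polybounds}
\sum_\kappa|\tilde p_{i,\kappa}(y)|\leq\eta^{-qk}\ \text{ for every }y,\qquad\text{and}\qquad\tilde p_{i,\kappa}\in(2R/\eta)^{qk}\B_t.
\end{equation}

Once every free index has been treated, we have random colourings $p$ with $\Phi(w,p)\geq\rho\lambda/2\geq\eta/2$. Only now do we replace $p_{i,\kappa}$ by $\tilde p_{i,\kappa}$, which we do at all the free indices simultaneously. This has no effect at $x$ unless $L_i(x)\in X_i$ for some free $i$. By (\ref{free}), the set of such $x$ has measure at most $2r\beta$ with respect to $w$. By (\ref{polybounds}), the change in $\Phi$ is at most
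\[
2r\beta\bigl(1+\eta^{-qk(r-1)}\bigr)\leq4r(\eta/2)^{qk}\leq\eta/4.
\]
Thus the new value of $\Phi$ is at least $\eta/4$.

Choose the largest of the $q^{r-1}$ terms in the sum that defines $\Phi$. Absorb the factors of $w$ into the functions at the indices in $I$, which are not free, and normalize. We obtain bounded functions $g_2,\dots,g_r$, with $g_i\in\B_t$ for every free $i$, such that
\[
|\Lambda(f,g_2,\dots,g_r)|\geq\frac\eta4\,q^{-r}\beta^J(2R/\eta)^{-qkr}\geq\beta^{(J+2)(qkr+1)}\geq\beta^{6Jqkr}.
\]
Here we have used the fact that $q^r$ and $4/\eta$ are both at most $1/\beta$.

The forms at the indices $i\geq2$ that are not free lie in a space of dimension at most $J-1$. By Lemma \ref{split}, they can be split into at most $J-1$ independent sets, each of size at most $J-1$. Proposition \ref{families} now gives
\[
\log(1/\|f\|_{U^2})\leq r\Gamma J^{J-1}\cdot6J(qkr)^2\log(2/\eta).
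\]
Since $qkr\leq17q^2r^3\eta^{-2/J}$, this contradicts the hypothesis on $f$ if its constant is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa_i(y)$ be a random sign of mean $f_i(y)$, and let $\Theta$ be the product of the signs. Apply Theorem \ref{colour} with $q=t=2$ and $J=\lceil\sqrt{u/\log u}\rceil$, where $u=\log(1/\eta)$. Each of $J^J$, $\eta^{-4/J}$ and $\log(2/\eta)$ is at most $\exp(C\sqrt{u\log u})$, and $\Gamma r^7\leq Cr^9\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tv}]
Let $F:\{0,1\}^r\to[0,1]$. In $\E F((1_A(L_i(x)))_{i\leq r})$, replace the arguments one at a time by independent Bernoulli variables of mean $\alpha$. The change at the $i$th step is the expectation of $(1_A-\alpha)(L_i(x))$ times a bounded function of random colourings of the other forms. It is at most $\eta/r$ in modulus, by Theorem \ref{colour} with $q=t=2$ and $J=5$.
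\end{proof}

\section{Systems that require a great deal of uniformity}\label{examples}

We now prove Theorem \ref{lower}. We shall construct a system whose squares are independent modulo every odd prime, but satisfy a relation modulo $2^n$. As in the example of Manners \cite{Man1}, the functions are quadratic phases that are only locally defined. To keep down the cost of localizing, we fold a long chain of forms onto a small set of variables. Newman \cite{New} used a similar device to construct small simplicial complexes with large torsion.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $a=\lceil\sqrt n\rceil$. For $b\in\{0,1,2\}$, take one variable for each residue modulo $2(2a-1+b)$. This gives $s=12a\leq24\sqrt n$ variables. For $0\leq m\leq n+1$, write $m=3j+b$, and let $x_m$ denote the variable in the $b$th group that corresponds to the residue of $j$.

We claim that the pairs $\{x_m,x_{m'}\}$ with $m'-m\in\{1,2\}$ are all distinct. Indeed, the indices of such a pair are $3j+b$ and $3j'+b'$, with $b<b'$ and $j-j'\in\{0,1\}$. The two variables determine $b$ and $b'$, and parity determines $j-j'$. Since $2a-1$, $2a$ and $2a+1$ are pairwise coprime, they then determine $j$ modulo a number that is at least $4a^2$, and hence determine $j$.

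Let $P_m=x_m-x_{m+1}$ for $0\leq m\leq n$, and for $0\leq m<n$ let
\[
F_m=P_m+P_{m+1}=x_m-x_{m+2},\qquad T_m=P_m+2P_{m+1}=x_m+x_{m+1}-2x_{m+2}.
\]
Our system consists of $L_1=P_0$ and all the $F_m$ and $T_m$. It is based on the identity
\begin{equation}\label{identity}
P_m^2=2P_{m+1}^2+2F_m^2-T_m^2.
\end{equation}
The $2n+1$ squares $P_m^2$ and $F_m^2$ have different cross terms, so they are independent modulo every odd prime. By (\ref{identity}) and induction, they lie in the span of the squares of our $2n+1$ forms. So the system is square independent.

No other form involves all three variables of $T_m$, so the other forms can be split into three classes, each of which omits one of those variables. The only other form that involves both variables of $F_m$ is $T_m$, so for $F_m$ we use $\{T_m\}$ and two classes that each omit a variable. The same works for $P_0$, with $T_0$ in place of $T_m$. Thus the Cauchy-Schwarz complexity is at most 2.

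For $y\in\Z_N$, let $[y]$ be the representative of $y$ in $(-N/2,N/2)$. Let $\chi$ be the characteristic function of the set where $|[y]|<N/5$, and let
\[
f(y)=\chi(y)\,e(2^{-n}[y]^2).
\]
By the standard estimate for Gauss sums, we have $e(2^{-n}y^2)=\sum_{j\bmod 2^n}\gamma_je(2^{-n}jy)$ for integers $y$, with $|\gamma_j|\leq2^{(1-n)/2}$. For each $\xi$, there is at most one $j$ such that $2^{-n}j-\xi/N$ is at distance less than $2^{-n-1}$ from an integer. For every other $j$, the corresponding geometric sum has modulus at most $2^n$. Hence $|\hat f(\xi)|\leq2^{(1-n)/2}(1+4^n/N)$, which implies that $\|f\|_{U^2}\leq2^{1-n/4}$.

Fix $x\in\Z_N^s$, and write $[F_m]$ for $[F_m(x)]$, and so on. Define integers $p_0=[P_0]$, $p_{m+1}=[F_m]-p_m$ and $t_m=p_m+2p_{m+1}$. Then $t_m=[T_m]+Nk_m$ for integers $k_m$, which satisfy
\begin{equation}\label{carries}
\begin{split}
Nk_0&=2[F_0]-[T_0]-[P_0],\\
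N(k_m+k_{m-1})&=2[F_m]+[F_{m-1}]-[T_m]-[T_{m-1}]\qquad(m\geq1).
\end{split}
\end{equation}
Iterating (\ref{identity}) for the integers $p_m$, we find that
\begin{equation}\label{phase}
2^{-n}[P_0]^2\equiv\sum_{m<n}2^{m-n}\bigl(2[F_m]^2-[T_m]^2-2k_mN[T_m]-k_m^2N^2\bigr)\pmod1.
\end{equation}

For (i), attach the function $\chi(y)e(-2^{m+1-n}[y]^2)$ to $F_m$ and the function $\chi(y)e(2^{m-n}[y]^2)$ to $T_m$. If none of the cutoffs vanishes, then (\ref{carries}) shows that every $k_m$ is zero, and (\ref{phase}) shows that the product of all the functions is 1. This happens whenever all the variables lie in $[0,N/10)$, so the average is at least $10^{-s}$.

For (ii), let the colour of $y$ at $F_m$ or $T_m$ record $[y]/N$ to within $1/100$, and record $2^{m-n}[y]^2$ and $2^{m-n}N[y]$ modulo 1 to within $1/(1000n^2)$. This needs at most $Cr^4$ colours. Suppose that $|[P_0]|<N/5$. By (\ref{carries}), the colours determine the integers $k_0$ and $k_m+k_{m-1}$ exactly, and each has modulus at most 2. So they determine every $k_m$, and $|k_m|\leq2n$.

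It follows that the colours determine an estimate $\theta$ for the right-hand side of (\ref{phase}) whose error is at most $n(3+4n)/(1000n^2)\leq7/1000$. Let $\Theta=e(-\theta)$. Then the average in Theorem \ref{colour} has real part at least $0.99\,\E\chi\geq0.99(2/5-1/N)>1/4$.
\end{proof}

\end{document}
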